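\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T2A,T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrillic}{216}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\tJ}{\widetilde{\mathcal J}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
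\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Twists of intermediate Jacobian fibrations via Lefschetz theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutta, Mattei and Shinder computed the Tate--Shafarevich group of the OG10
Lagrangian fibration of a cubic fourfold. We give a short proof of their
theorem. It uses the weak Lefschetz theorem, the Picard--Lefschetz formula,
classical Hodge theory and the extension of square integrable holomorphic
functions. It needs no intersection complexes, Decomposition Theorem or Hodge
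modules, and no information about the singular fibers of the Lagrangian
fibration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Lagrangian fibration $f\colon M\to B=\PP^n$ of a compact hyperk\"ahler
manifold can be cut into pieces over an open cover of $B$ and reassembled using
the flows of vertical vector fields. These flows form the \emph{relative
Albanese sheaf}, and the resulting twists are parameterized by the
\emph{Tate--Shafarevich group} \cite{Mar96,Mar14,AR}:
\[
\cA_{M/B}\coloneqq\im\bigl(\exp\colon f_*T_{M/B}\to\Aut_{M/B}\bigr),\qquad
\Sha(M/B)\coloneqq\rH^1(B,\cA_{M/B}).
\]
The model case is an elliptic K3 surface $S$ with a section and irreducible
fibers, where this group is the cokernel of $\rH^2(S,\Z)\to\rH^{0,2}(S)$. Dutta,
Mattei and Shinder \cite{DMS} established the corresponding formula for the
intermediate Jacobian fibration of a cubic fourfold. Our purpose is to prove
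their theorem by classical means.

\subsection{The intermediate Jacobian sheaves}

Let $X\subset\PP^5$ be a smooth cubic fourfold with hyperplane class $h$, and
let $B=(\PP^5)^\vee$. The hyperplane sections $Y_b$, $b\in B$, form a smooth
divisor $\cY\subset X\times B$ with projections $p\colon\cY\to B$ and
$q\colon\cY\to X$. Let $j\colon U\hookrightarrow B$ be the locus of smooth
sections and $J_U\to U$ the family of their intermediate Jacobians. This family
extends over the locus $U_1$ of sections that are smooth or one-nodal
\cite{DM}. An \emph{OG10 fibration associated to $X$} is a Lagrangian fibration
$M\to B$ of a projective hyperk\"ahler manifold that compactifies the extended
family. One exists for every $X$ \cite{LSV,Sac}.

Write $\Omega^{\le1}=[\cO\xrightarrow{d}\Omega^1]$, in degrees $0$ and $1$. The
Deligne complex is $\Z(2)_{\mathrm D}=\mathrm{cone}(\Z\to\Omega^{\le1})[-1]$; we
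suppress the factor $(2\pi i)^2$, which does not change its isomorphism class.
Put
\[
\Lambda\coloneqq\rR^3p_*\Z_\cY,\qquad \cV\coloneqq\rR^3p_*\Omega^{\le1}_\cY .
\]
We will see that $\cV=\rR^2p_*\Omega^1_\cY$. The map $\Z\to\Omega^{\le1}$
induces $\epsilon\colon\Lambda\to\cV$, and the two sheaves studied in \cite{DMS}
are
\[
\cJ\coloneqq\Coker(\epsilon),\qquad \tJ\coloneqq\rR^4p_*\Z_\cY(2)_{\mathrm D}.
\]

\begin{alphtheorem}\label{thm:sheaves}
Let $X$ be a smooth cubic fourfold. Let $f\colon M\to B$ be a Lagrangian
fibration of a compact hyperk\"ahler manifold whose restriction over $U$ is a
torsor under $J_U$. Then the action of $J_U$ extends to an isomorphism
$\cJ\simeq\cA_{M/B}$.
\end{alphtheorem}

For an OG10 fibration associated to $X$ this is part of
\cite[Theorem B]{DMS}.

\subsection{The main theorem}

One calls $X$ \emph{defect general} if every $Y_b$ is $\Q$-factorial. The
subscript $\pr$ denotes the orthogonal complement of $h^2$. Using the Hodge
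projection, set
\[
\Br^4_{\an}(X)\coloneqq\rH^{1,3}(X)/\im\rH^4(X,\Z),\qquad
\Br^4_{\an,\pr}(X)\coloneqq\rH^{1,3}(X)/\im\rH^4(X,\Z)_\pr .
\]

\begin{alphtheorem}[{\cite[Theorem C]{DMS}}]\label{thm:main}
Let $M\to B$ be an OG10 fibration associated to a defect general cubic fourfold
$X$. Then
\[
\begin{aligned}
\rH^0(B,\tJ)&\simeq\rH^{2,2}(X,\Z),&\qquad
\rH^1(B,\tJ)&\simeq\Br^4_{\an}(X),\\
\rH^0(B,\cJ)&\simeq\rH^{2,2}(X,\Z)_\pr,&
\rH^1(B,\cJ)&\simeq\Sha(M/B)\simeq\Br^4_{\an,\pr}(X).
\end{aligned}
\]
Moreover, there is an exact sequence
\begin{equation}\label{eq:main}
\Z/3\Z\to\Sha(M/B)\to\Br^4_{\an}(X)\to0,
\end{equation}
whose first map is injective exactly when no class in $\rH^{2,2}(X,\Z)$ has
intersection number $1$ with $h^2$.
\end{alphtheorem}

As in \cite{DMS}, there is also a version for arbitrary smooth $X$, see
Theorem~\ref{thm:cohomology}. The proof has three steps.
\begin{enumerate}
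\item \emph{Perturbing a disc.} A small disc through any point of $B$ can be
moved into a Lefschetz pencil. The Picard--Lefschetz formula then gives
$\Lambda=j_*j^*\Lambda$ over $\Z$ (Proposition~\ref{prop:disc}).
\item \emph{Comparison with the product.} By weak Lefschetz and its coherent
analog, the groups we need can be computed on $X\times B$ instead of $\cY$
(Proposition~\ref{prop:product}). The cohomology of $\cJ$ and of $\tJ$ is then
read off from long exact sequences.
\item \emph{An $L^2$ estimate.} Local sections of $\cV$ have bounded Hodge norm.
The vector fields they define on $f^{-1}(U)$ are therefore square integrable,
and so extend across the singular fibers (Proposition~\ref{prop:L2}). This maps
$\cJ$ directly to $\cA_{M/B}$.
\end{enumerate}

\subsection{Relation to earlier work}

\subsubsection*{The original proof}
In \cite{DMS}, the equality $\Lambda=j_*j^*\Lambda$ is obtained by splitting an
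integral intersection complex off $\rR p_*\Z$. The cohomology of $\tJ$ is found
by following the Leray spectral sequence for Deligne cohomology to its third
page. The sheaves $\cJ$ and $\cA_{M/B}$ are compared through a third sheaf,
$\rR^1f_*\cO_M/\rR^1f_*\Z_M$. That comparison uses Hodge modules, the
Decomposition Theorem, Matsushita's theorem on $\rR^1f_*\cO_M$, and extension
theorems for $\rR^1f_*\Z_M$ and $\Ker(\exp)$. The three steps above replace
these arguments.

We keep from \cite{DMS} the definitions, the insight that
$\Lambda=j_*j^*\Lambda$ is the essential integral input, and the computation of
$\cV$ by the Euler sequence, whose K3 analog is in \cite[\S7]{Mar14}. Projection
from a singular point is used to study $\rH^4(Y_b)$ in \cite{MV} and
\cite[\S3.1]{DMS}, and Lemma~\ref{lem:H4} is a variant of their argument.

\subsubsection*{Sections and N\'eron models}
Sacc\`a \cite{Sac} computed the group of rational sections of $M\to B$ using
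normal functions. Groups acting on Lagrangian fibrations are constructed in
\cite{Mar96,AR,Kim,dCKS}. In particular, \cite[Lemma 99]{dCKS} identifies their
neutral components with Schnell's analytic N\'eron model, which is defined by
Hodge modules. We do not use these results.

\subsubsection*{Sources of the methods}
Step (1) is modeled on the local invariant cycle property of Lefschetz pencils
\cite{Katz}. Comparing a universal hypersurface with the ambient product is the
idea behind Nori's connectivity theorem \cite{Nori}. Describing extensions of
Hodge bundles by $L^2$ conditions is a standard technique, see for example
\cite{Kaw}.

\subsection{Plan of the paper}
In \S\ref{sec:prelim} we state the Lefschetz theorems we use and carry out
step (3). Steps (1) and (2) occupy \S\ref{sec:sections}, and
Theorems~\ref{thm:sheaves} and~\ref{thm:main} are proved in \S\ref{sec:twists}.
The appendices are not needed for these proofs. They recover the results of
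\cite{DMS} on the relative Jacobian sheaf and on the Hodge lattice of $M$.

\subsection*{Notation and conventions}
We use the analytic topology throughout. A subscript such as $\cY_D$ or $M_D$
denotes the preimage of $D\subset B$. Hypercohomology is also written $\rH^k$,
and $\tau$ denotes canonical truncation.

\section{Preliminaries}\label{sec:prelim}

We first list the topological facts that we take as known. We then prove an
extension criterion for vertical vector fields, Proposition~\ref{prop:L2}.

\subsection{Lefschetz theory}

For the following see \cite{Lam} or \cite[Chapters 1--3]{Voi}.
\begin{enumerate}
\item[(L1)] If $Z$ is an effective ample divisor, possibly singular, on a smooth
projective variety $W$, then $\rH^k(W,\Z)\to\rH^k(Z,\Z)$ is bijective for
$k<\dim Z$.
\item[(L2)] A general line $L\subset B$ through a given point $t\in U$ is a
Lefschetz pencil. Its vanishing cycles are conjugate up to sign under monodromy.
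Since $\rH_3(X,\Z)=0$, they generate
$\rH_3(Y_t,\Z)\simeq\rH^3(Y_t,\Z)\simeq\Z^{10}$. In particular, none of them is
zero.
\item[(L3)] Let $D$ be a closed disc in such a line, with
$t\in\partial D\subset U$. Up to homotopy, $\cY_D$ is obtained from $Y_t$ by
attaching $4$-cells along vanishing spheres $\delta_1,\dots,\delta_\mu$, one for
each point of $D\setminus U$. The corresponding loops in $D\cap U$ act on
$\rH^3(Y_t,\Z)$ by $a\mapsto a\pm\langle a,\delta_i\rangle\delta_i$.
\end{enumerate}

\subsection{Vertical vector fields}

In this subsection $f\colon M\to B=\PP^n$ is any Lagrangian fibration of a
compact hyperk\"ahler manifold, with holomorphic symplectic form $\sigma$ and
K\"ahler form $\omega$. Let $U\subset B$ be a dense Zariski open set over which
$f$ is smooth; the fibers over $U$ are complex tori. Sections of
$T_{M/B}=\Ker(T_M\to f^*T_B)$ are called vertical vector fields. The first lemma
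is known \cite{Mar96,AR}.

\begin{lemma}\label{lem:vertical}
The form $\sigma$ induces an isomorphism $\Omega^1_B\simeq f_*T_{M/B}$.
\end{lemma}

\begin{proof}
Send a local $1$-form $\beta$ to the field $v$ with
$\iota_v\sigma=f^*\beta$. Since the smooth fibers are Lagrangian, this defines
an injection $\Omega^1_B\to f_*T_{M/B}$ which is bijective over $U$. Now let $v$
be a vertical field over an open set $\Delta\subset B$, and write
$\iota_v\sigma=f^*\beta$ over $\Delta\cap U$. The current
$f_*(\iota_v\sigma\wedge\omega^n)$ has type $(1,0)$ and is
$\bar\partial$-closed, so it is a holomorphic $1$-form on $\Delta$. Over $U$ it
equals $\beta$ times the positive constant $\int_{M_b}\omega^n$. Hence $\beta$
extends to $\Delta$.
\end{proof}

Let $(\theta_b)_{b\in U}$ be a flat family of K\"ahler classes on the tori
$M_b$. We represent $\theta_b$ by a translation invariant form, which defines a
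norm $|\cdot|_\theta$ on $\rH^0(M_b,T_{M_b})$.

\begin{proposition}\label{prop:L2}
Let $\Delta\subset B$ be open and let $v$ be a vertical holomorphic vector field
on $M_{\Delta\cap U}$. If the function $b\mapsto|v_b|_\theta$ is bounded, then
$v$ extends to a vertical holomorphic vector field on $M_\Delta$.
\end{proposition}

\begin{proof}
Let $\mu_b$ be the invariant probability measure on $M_b$. Averaging
$\omega|_{M_b}$ over translations gives an invariant K\"ahler form $\omega_b$ in
the same class. Its eigenvalues with respect to $\theta_b$ are positive, and
their sum
\[
c=n\int_{M_b}\omega\,\theta_b^{n-1}\Big/\int_{M_b}\theta_b^n
\]
is independent of $b$. Since $v_b$ is translation invariant,
\[
\int_{M_b}|v|_\omega^2\,d\mu_b=|v_b|^2_{\omega_b}\le c\,|v_b|_\theta^2 .
\]

Consider the smooth positive volume form $\nu=|\sigma^n\wedge\bar\sigma^n|$ on
$M$. Locally over $U$, the form $\sigma^n$ is the product of an $n$-form from
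the base and a relative holomorphic $n$-form. The latter is translation
invariant on each torus, so the probability measure that $\nu$ induces on $M_b$
is $\mu_b$. By Fubini's theorem,
\[
\int_{M_{\Delta\cap U}}|v|_\omega^2\,d\nu
=\int_{\Delta\cap U}\Bigl(\int_{M_b}|v|^2_\omega\,d\mu_b\Bigr)d(f_*\nu)(b)
\le c\,\nu(M)\,\sup_b|v_b|_\theta^2<\infty .
\]
A locally square integrable function on a complex manifold that is holomorphic
outside a proper analytic subset extends holomorphically
\cite[Chapter VIII, Lemma 7.3]{Dem}. Applying this to the coefficients of $v$ in
local coordinates gives the extension. It is vertical by continuity.
\end{proof}

\section{The family of hyperplane sections}\label{sec:sections}

This section concerns only $p\colon\cY\to B$, for an arbitrary smooth cubic
fourfold $X$. Its goals are Corollary~\ref{cor:separated} and
Theorem~\ref{thm:cohomology}.

\subsection{The singular fibers}

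Every $Y_b$ has isolated singularities. Indeed, if $X=\{G=0\}$, then the
singular locus of $X\cap\{x_0=0\}$ is a projective set on which
$\partial G/\partial x_0$ has no zero.

\begin{proposition}\label{prop:disc}
The natural map $\Lambda\to j_*j^*\Lambda$ is an isomorphism, and
$\rR^5p_*\Z=0$.
\end{proposition}

\begin{proof}
Fix $b\in B$ and a ball $\Delta$ around $b$. Since $\Lambda$ is constructible,
$\rH^0(\Delta,\Lambda)=\rH^3(Y_b,\Z)$ for all small enough $\Delta$. By
Bertini's theorem, a general line $L$ through $b$ is a pencil with smooth base
locus. Thus $\cY_L$, the blow up of $X$ along that locus, is smooth. Choose a
closed disc $D\subset L\cap\Delta$ around $b$, so small that
$D\setminus\{b\}\subset U$ and $\rH^*(\cY_D,\Z)=\rH^*(Y_b,\Z)$. Fix
$t\in\partial D$.

Move $L$ slightly, among the lines through $t$, to a Lefschetz pencil. Move $D$
along with it to a disc $D'\subset\Delta$, keeping $t$ on the boundary. During a
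small enough motion the total space stays smooth and the boundary circle stays
in $U$. Ehresmann's theorem for manifolds with boundary therefore identifies
$\rH^*(\cY_D,\Z)$ with $\rH^*(\cY_{D'},\Z)$, compatibly with restriction to
$Y_t$. By (L3) for $D'$, we get $\rH^5(Y_b,\Z)\simeq\rH^5(Y_t,\Z)=0$, and
evaluation at $t$ is an isomorphism
\begin{equation}\label{eq:annihilator}
\rH^0(\Delta,\Lambda)\xrightarrow{\ \sim\ }
\{a\in\rH^3(Y_t,\Z)\mid\langle a,\delta_i\rangle=0\text{ for }i=1,\dots,\mu\}.
\end{equation}

Since $\Delta\cap U$ is connected, a section of $\Lambda$ over $\Delta\cap U$ is
determined by its value $a$ at $t$. This value is fixed by all loops in
$D'\cap U$, so $\langle a,\delta_i\rangle\delta_i=0$ for each $i$. By (L2), this
forces $\langle a,\delta_i\rangle=0$. Now \eqref{eq:annihilator} shows that
$\rH^0(\Delta,\Lambda)\to\rH^0(\Delta\cap U,\Lambda)$ is bijective.
\end{proof}

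\begin{lemma}\label{lem:H4}
Let $Y$ be a hyperplane section of $X$. A class in $\rH^4(Y,\Z)$ that vanishes
on the fundamental class of every surface in $Y$ is zero. If $Y$ is
$\Q$-factorial, then the map $\deg\colon\rH^4(Y,\Z)\to\Z$, $a\mapsto\int_Yah$,
is injective.
\end{lemma}

\begin{proof}
For smooth $Y$ both claims follow from (L1) and Poincar\'e duality. Otherwise
put a singular point at $[1:0:0:0:0]$, so that $Y=\{x_0Q+C=0\}$ for a quadratic
form $Q$ and a cubic form $C$ in $x_1,\dots,x_4$.

If $Q=0$, then $Y$ is the cone over a smooth cubic surface $T$. Under the Thom
isomorphism $\rH^4(Y,\Z)\simeq\rH^2(T,\Z)$, evaluation on the cone over a curve
becomes evaluation on that curve. The first claim follows, since curves detect
all classes in $\rH^2(T,\Z)$.

If $Q\ne0$, let $Z=\{Q=0\}\subset\PP^3$ and $S=Y\cap\{Q=0\}$. Projection gives
$Y\setminus S\simeq\PP^3\setminus Z$. A quadric of any rank is paved by affine
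spaces, so $\rH^3(Z,\Z)=0$. Also $\rH^4(\PP^3,\Z)\to\rH^4(Z,\Z)$ is injective.
Hence $\rH^4_c(Y\setminus S,\Z)=0$, and $\rH^4(Y,\Z)$ injects into
$\rH^4(S,\Z)$. A class in the latter group is determined by its values on the
irreducible components of the surface $S$. This proves the first claim.

If $Y$ is $\Q$-factorial, every surface in $Y$ has a multiple that is Cartier.
As $\rH^2(Y,\Z)=\Z h$ by (L1), a class of degree zero vanishes on every surface.
\end{proof}

\subsection{Comparison with the product}

Put $\cX=X\times B$, with projection $\pi\colon\cX\to B$. We have
$\cO_\cX(\cY)=\cO_X(1)\boxtimes\cO_B(1)$. The line bundles $\cO_X(-1)$ and
$\cO_X(-2)$ have no cohomology, so
\begin{equation}\label{eq:acyclic}
\rR\pi_*\cO_\cX(-\cY)=\rR\pi_*\cO_\cX(-2\cY)=0 .
\end{equation}
In particular $\rR p_*\cO_\cY=\rR\pi_*\cO_\cX=\cO_B$, and consequently
\[
\cV=\rR^2p_*\Omega^1_\cY=\rR^2p_*\Omega^1_{\cY/B},\qquad
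\rR^k\pi_*\Omega^{\le1}_\cX=\rH^{1,k-1}(X)\otimes\cO_B\quad(k\ge3).
\]
Thus $\cV|_U$ is the Hodge bundle with fibers $\rH^{1,2}(Y_b)$, the map
$\epsilon|_U$ is the Hodge projection, and $\cJ|_U$ is the sheaf of sections of
$J_U$.

\begin{lemma}\label{lem:coherent}
Let $\cN$ be the kernel of the surjection
$\Omega^{\le1}_\cX\to\Omega^{\le1}_\cY$. Then
$\rR\pi_*\cN\simeq\cO_B(-1)^{\oplus6}[-4]$. Moreover, $\cV\simeq\Omega^1_B$ and
$\rR^kp_*\Omega^{\le1}_\cY=0$ for $k\ge4$.
\end{lemma}

\begin{proof}
By the Euler sequence, $\Omega^1_{\PP^5}(-1)|_X$ has no cohomology and
$\Omega^1_{\PP^5}|_X$ has only $\rH^1$. The conormal sequence of $X$ therefore
gives
\[
\rH^k(\Omega^1_X(-1))\simeq\rH^{k+1}(\cO_X(-4))\ \text{ for all }k,\qquad
\rH^k(\Omega^1_X)\simeq\rH^{k+1}(\cO_X(-3))\ \text{ for }k\ge2,
\]
compatibly with multiplication by linear forms. These groups vanish unless
$k=3$. For $k=3$ they are Serre dual to $E\coloneqq\rH^0(\cO_X(1))$ and to
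$\rH^0(\cO_X)=\CC$, respectively.

The complex $\cN$ has $\cO_\cX(-\cY)$ in degree $0$. In degree $1$ it is an
extension of $\cO_\cX(-\cY)/\cO_\cX(-2\cY)$ by
\[
\Omega^1_\cX(-\cY)=(\pi^*\Omega^1_B)(-\cY)\oplus
\bigl(\Omega^1_X(-1)\boxtimes\cO_B(-1)\bigr).
\]
By \eqref{eq:acyclic}, only the last summand contributes to $\rR\pi_*\cN$, which
is thus $E^\vee\otimes\cO_B(-1)[-4]$. The long exact sequence of direct images
gives $\rR^kp_*\Omega^{\le1}_\cY=0$ for $k\ge5$, and
\[
0\to\cV\to E^\vee\otimes\cO_B(-1)\to\cO_B\to\rR^4p_*\Omega^{\le1}_\cY\to0 .
\]
The middle arrow is multiplication by the equation of $\cY$, so it is dual to
the tautological map $\cO_B\to E\otimes\cO_B(1)$. It is therefore surjective
with kernel $\Omega^1_B$.
\end{proof}

\begin{corollary}\label{cor:separated}
The map $\epsilon$ is injective. A local section of $\cV$ that lies in
$\epsilon(\Lambda)$ over $U$ lies in $\epsilon(\Lambda)$ everywhere.
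\end{corollary}

\begin{proof}
The map $\epsilon$ is injective over $U$, hence everywhere by
Proposition~\ref{prop:disc}. If $\xi=\epsilon(a)$ over $U$, then $a$ extends by
the same proposition. The equality persists because $\cV$ is locally free.
\end{proof}

For $F=\Z$ or $F=\Omega^{\le1}$, define
\[
K(F)\coloneqq\tau_{\ge3}\rR p_*F_\cY .
\]
Lemma~\ref{lem:coherent} says that $K(\Omega^{\le1})=\cV[-3]$.

\begin{proposition}\label{prop:product}
For both choices of $F$ we have $\rH^3(B,K(F))=\rH^5(B,K(F))=0$, and $q^*$
induces an isomorphism $\rH^4(X,F_X)\simeq\rH^4(B,K(F))$. In particular,
$K(\Z)\to K(\Omega^{\le1})$ induces on $\rH^4$ the Hodge projection
$\rH^4(X,\Z)\to\rH^{1,3}(X)$.
\end{proposition}

\begin{proof}
The restriction map $\rR\pi_*F_\cX\to\rR p_*F_\cY$ is an isomorphism
\begin{enumerate}
\item[(a)] on cohomology sheaves in degrees $\le2$, and
\item[(b)] on hypercohomology in degrees $\le6$.
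\end{enumerate}
For $F=\Z$ this is (L1), applied to $Y_b\subset X$ and to the eightfold
$\cY\subset\cX$. For $F=\Omega^{\le1}$ it holds because
$\rR\pi_*\cN\simeq\cO_B(-1)^{\oplus6}[-4]$ sits in degree $4$ and has no
hypercohomology.

Apply the five lemma to the hypercohomology sequences of the triangles
$\tau_{\le2}\to\mathrm{id}\to\tau_{\ge3}$. By (a) and (b) we get
\[
\rH^k(B,\tau_{\ge3}\rR\pi_*F_\cX)\simeq\rH^k(B,K(F))\qquad\text{for }k\le5 .
\]
The sheaves $\rR^3\pi_*F_\cX$ and $\rR^5\pi_*F_\cX$ vanish. The sheaf
$\rR^4\pi_*F_\cX$ is $\rH^4(X,\Z)\otimes\Z_B$ or $\rH^{1,3}(X)\otimes\cO_B$. In
either case its $\rH^0$ is $\rH^4(X,F_X)$ and its $\rH^1$ is zero. The result
follows.
\end{proof}

\subsection{Cohomology of the intermediate Jacobian sheaves}

Consider the restriction map
\[
\rho\colon\rH^4(X,\Z)\to\rH^0(B,\rR^4p_*\Z).
\]
Let $\Sigma\subset\rH^4(X,\Z)$ be generated by the classes of the surfaces that
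lie in some hyperplane. Lemma~\ref{lem:H4} shows that
$\Ker(\rho)=\Sigma^\perp$.

\begin{theorem}[{cf.\ \cite[\S3.3]{DMS}}]\label{thm:cohomology}
For every smooth cubic fourfold $X$ there are exact sequences
\begin{gather}
0\to\cJ\to\tJ\to\rR^4p_*\Z\to0,\label{eq:JJ}\\
0\to\rH^0(B,\tJ)\to\rH^4(X,\Z)\to\rH^{1,3}(X)\to\rH^1(B,\tJ)\to0,
\label{eq:tJ}\\
0\to\rH^0(B,\cJ)\to\Sigma^\perp\to\rH^{1,3}(X)\to\rH^1(B,\cJ)
\to\Coker(\rho)\to0 .\label{eq:J}
\end{gather}
The maps into $\rH^{1,3}(X)$ are Hodge projections. The maps out of
$\rH^{1,3}(X)=\rH^1(B,\cV)$ are induced by $\cV\to\cJ\subset\tJ$.
\end{theorem}

\begin{proof}
Push forward the triangle $\Z(2)_{\mathrm D}\to\Z\to\Omega^{\le1}$ on $\cY$.
Since $\rR^4p_*\Omega^{\le1}_\cY=0$, its long exact sequence gives
\eqref{eq:JJ}. The truncation maps extend to a morphism from the pushed forward
triangle to a distinguished triangle
\begin{equation}\label{eq:triangle}
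K'\to K(\Z)\to K(\Omega^{\le1})\to K'[1].
\end{equation}
By the five lemma, $\mathcal H^4(K')=\tJ$. We have $\mathcal H^k(K')=0$ for
$k\le3$ because $\epsilon$ is injective, and $\mathcal H^5(K')=\rR^5p_*\Z=0$.
Hence $\rH^{4+i}(B,K')=\rH^i(B,\tJ)$ for $i=0,1$. By
Proposition~\ref{prop:product}, the hypercohomology sequence of
\eqref{eq:triangle} is \eqref{eq:tJ}.

By the same proposition, the triangle
$\Lambda[-3]\to K(\Z)\to\tau_{\ge4}K(\Z)$ gives
\begin{equation}\label{eq:Lambda}
0\to\rH^1(B,\Lambda)\to\rH^4(X,\Z)\xrightarrow{\rho}\rH^0(B,\rR^4p_*\Z)
\to\rH^2(B,\Lambda)\to0 .
\end{equation}
Since $\cV\simeq\Omega^1_B$ has no $\rH^0$ and no $\rH^2$, the cohomology
sequence of $0\to\Lambda\to\cV\to\cJ\to0$ is \eqref{eq:J}. Finally,
$\epsilon[-3]$ is the composition $\Lambda[-3]\to K(\Z)\to K(\Omega^{\le1})$, so
it induces the Hodge projection on $\rH^1(B,\Lambda)=\Sigma^\perp$.
\end{proof}

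\section{Twists of the OG10 fibration}\label{sec:twists}

We now identify $\cJ$ with the Albanese sheaf and deduce the main theorem.

\subsection{Comparison with the Albanese sheaf}

\begin{proof}[Proof of Theorem~\ref{thm:sheaves}]
The Lie algebra bundle of $J_U$ is $\cV|_U$. The action of $J_U$ on $M_U$
therefore gives an isomorphism
\[
\phi_U\colon\cV|_U\xrightarrow{\ \sim\ }(f_*T_{M/B})|_U
\]
such that $\exp(\phi_U\xi)$ is translation by the image of $\xi$ in $\cJ$. The
principal polarizations of the intermediate Jacobians give a flat family
$\theta_b$ of K\"ahler classes on the $M_b$. By their definition,
\[
|\phi_U\xi_b|^2_\theta=\kappa\,\Bigl|\int_{Y_b}\xi_b\wedge\bar\xi_b\Bigr|
\]
for a harmonic $(1,2)$-form $\xi_b$ on $Y_b$, where $\kappa>0$ is a universal
constant.

Fix a K\"ahler metric on $\cY$. Let $\xi$ be a section of
$\cV=\rR^2p_*\Omega^1_\cY$ near any point of $B$. Over a small ball $\Delta$ it
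is represented by a smooth $\bar\partial$-closed $(1,2)$-form $\alpha$ on
$\cY_\Delta$. As $p$ is proper, we may shrink $\Delta$ so that $\alpha$ is
bounded. For $b\in\Delta\cap U$, let $\xi_b$ be the harmonic representative of
the Dolbeault class of $\alpha|_{Y_b}$. It has the least $L^2$ norm in that
class, so
\[
\Bigl|\int_{Y_b}\xi_b\wedge\bar\xi_b\Bigr|\le\|\xi_b\|^2_{L^2}
\le\bigl\|\alpha|_{Y_b}\bigr\|^2_{L^2}\le\sup|\alpha|^2\cdot\vol(Y_b).
\]
The volume of $Y_b$ does not depend on $b$. By Proposition~\ref{prop:L2}, the
field $\phi_U\xi$ extends over $\Delta$. Thus $\phi_U$ extends to an
$\cO_B$-linear map
\[
\phi\colon\cV\to f_*T_{M/B}.
\]
Both sheaves are isomorphic to $\Omega^1_B$, by Lemmas~\ref{lem:vertical}
and~\ref{lem:coherent}. Hence $\det\phi$ is a holomorphic function on $B$, that
is, a constant. It is nonzero over $U$, so $\phi$ is an isomorphism.

It follows that $\exp\circ\phi\colon\cV\to\cA_{M/B}$ is surjective. The
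automorphism $\exp(\phi\xi)$ is the identity if and only if it is so over the
dense set $U$, which means that $\xi$ lies in $\epsilon(\Lambda)$ over $U$. By
Corollary~\ref{cor:separated}, the kernel of $\exp\circ\phi$ is
$\epsilon(\Lambda)$.
\end{proof}

\subsection{The defect general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lattice $\rH^4(X,\Z)$ is unimodular, and $h^2$ is indivisible because
$h^2\cdot h^2=3$. Hence $a\mapsto a\cdot h^2=\deg(a|_{Y_b})$ maps $\rH^4(X,\Z)$
onto $\Z$. By Lemma~\ref{lem:H4}, every restriction map
$\rH^4(X,\Z)\to\rH^4(Y_b,\Z)$ is then surjective with kernel $\rH^4(X,\Z)_\pr$.
So $\rR^4p_*\Z\simeq\Z_B$, the map $\rho$ is surjective, and
$\Sigma^\perp=\rH^4(X,\Z)_\pr$.

The kernel of the Hodge projection $\rH^4(X,\Z)\to\rH^{1,3}(X)$ is
$\rH^{2,2}(X,\Z)$. Thus \eqref{eq:tJ} and \eqref{eq:J} give the four cohomology
groups in the statement, and Theorem~\ref{thm:sheaves} gives
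$\Sha(M/B)\simeq\rH^1(B,\cJ)$.

The inclusion $\cJ\subset\tJ$ induces the natural surjection
$\Br^4_{\an,\pr}(X)\to\Br^4_{\an}(X)$. Its kernel is
\[
\frac{\rH^4(X,\Z)}{\rH^4(X,\Z)_\pr+\rH^{2,2}(X,\Z)}\simeq\Z/d\Z,
\qquad\text{where }\ d\Z=h^2\cdot\rH^{2,2}(X,\Z),\quad d>0 .
\]
Since $h^2\cdot h^2=3$, we have $d\in\{1,3\}$. This gives \eqref{eq:main}. Its
first map is injective exactly when $d=3$, that is, when no integral Hodge class
has intersection number $1$ with $h^2$.
\end{proof}

\appendix

\section{The relative Jacobian sheaf, after Dutta--Mattei--Shinder}

The sheaf $\cJ_{M/B}\coloneqq\rR^1f_*\cO_M/\Lambda_M$, where
$\Lambda_M\coloneqq\rR^1f_*\Z_M$, played no role above. Here we recover its
description. We use two theorems of Matsushita on a Lagrangian fibration
$f\colon M\to B=\PP^n$ of a projective hyperk\"ahler manifold: $f$ is
equidimensional \cite{Mat00}, and $\rR^1f_*\cO_M\simeq\Omega^1_B$ \cite{Mat05}.
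We also use Zariski's lemma \cite[III.8.2]{BHPV}: on a smooth fibered surface, a
divisor supported on a connected fiber and orthogonal to all its components is a
rational multiple of that fiber. The contraction map below is taken from
\cite{AR}. The divisor argument is the classical one for the relative Picard
functor \cite{Ray}.

\begin{theorem}[{\cite[Theorem A]{DMS}}]\label{thm:picard}
Let $f$ be as above. Suppose that, outside a subset of $B$ of codimension at
least two, the multiplicities of the components of each fiber have greatest
common divisor $1$. Suppose also that some $\theta\in\rH^2(M,\Q)$ induces a
principal polarization on every smooth fiber. Then
$\cA_{M/B}\simeq\cJ_{M/B}$.
\end{theorem}

\begin{proof}
Contraction with the $(1,1)$-part of $\theta$ defines a map
$\lambda\colon f_*T_{M/B}\to\rR^1f_*\cO_M$. On a smooth fiber it is an
isomorphism taking $\rH_1(M_b,\Z)$ onto $\rH^1(M_b,\Z)$. Both sheaves are
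isomorphic to $\Omega^1_B$, so $\det\lambda$ is a nonzero constant and $\lambda$
is an isomorphism. It identifies $\Ker(\exp)$ with the sheaf of sections of
$\rR^1f_*\cO_M$ that are integral on all smooth fibers. We must show that such a
section lies in $\Lambda_M$.

Represent it over a small ball $\Delta$ by $\xi\in\rH^1(M_\Delta,\cO)$. The line
bundle $N=\exp(2\pi i\xi)$ has $c_1(N)=0$ and is trivial on the smooth fibers.
So $f_*N$ is coherent of rank one, and $N$ has a nonzero section because
$\Delta$ is Stein. The divisor $Z$ of this section misses a general fiber. By
equidimensionality, each component of $Z$ maps onto a prime divisor
$D\subset\Delta$.

Write $f^*D=\sum m_iE_i$, and let $z_i$ be the coefficient of $E_i$ in $Z$. The
$m_i$ are the multiplicities occurring in a general fiber over $D$, so their
greatest common divisor is $1$. Restrict $f$ to a general small disc transverse
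to $D$, and cut by $n-1$ general very ample divisors. Zariski's lemma on the
resulting surface gives $z_i=rm_i$ for some $r\in\Q$, and then $r\in\Z$. Hence
$Z$ is the pullback of a divisor on $\Delta$, and $N$ is trivial. By the
exponential sequence, $\xi$ comes from $\rH^1(M_\Delta,\Z)$.
\end{proof}

An OG10 fibration associated to $X$ satisfies both hypotheses. It has the zero
section over $U_1$, whose complement has codimension at least two. It also
carries a relative theta divisor \cite[\S5]{LSV}, \cite[\S3]{Sac}, whose class
we call $\theta$. Thus $\lambda\circ\phi$ gives compatible isomorphisms
\begin{equation}\label{eq:comparison}
\cV\simeq\rR^1f_*\cO_M,\qquad\Lambda\simeq\Lambda_M,\qquad
\cJ\simeq\cA_{M/B}\simeq\cJ_{M/B}.
\end{equation}
Together with \eqref{eq:JJ}, this is \cite[Theorem B]{DMS}.

\section{The Hodge lattice, after Dutta--Mattei--Shinder}

Let $f\colon M\to B$ be an OG10 fibration associated to a smooth cubic fourfold
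$X$, and let $\eta=f^*c_1(\cO_B(1))$. The manifold $M$ is deformation equivalent
to O'Grady's tenfold \cite{LSV,Sac}. Its Beauville--Bogomolov--Fujiki form $q_M$
is therefore integral of signature $(3,21)$ and satisfies
$\int_Mx^{10}=945\,q_M(x)^5$ \cite{Rap}. The lattice
$P\coloneqq\rH^4(X,\Z)_\pr$ has signature $(20,2)$ and discriminant $3$.

We follow \cite[\S4]{DMS} in comparing the two pairings and then the
discriminants. Working over $U_1$ and over a line removes the need for Ng\^o's
support theorem, for Hodge modules, and for specialization from a general cubic.

\begin{theorem}[{\cite[Theorem 4.6]{DMS}}]
There is a Hodge isometry
$P(1)\simeq\eta^\perp/\Z\eta\simeq\langle\theta,\eta\rangle^\perp$, where $P(1)$
carries the negative of the intersection form. In particular, $f$ determines
$X$.
\end{theorem}

\begin{proof}
We have $q_M(\eta)=0$. Expanding the Fujiki relation for $x=y+t\eta$ gives
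\[
\int_My^5\eta^5=120\,q_M(y,\eta)^5,\qquad
\int_My^6\eta^4=360\,q_M(y)\,q_M(y,\eta)^4 .
\]
The first identity shows that classes vanishing on a smooth fiber lie in
$\eta^\perp$. It also gives $q_M(\theta,\eta)=1$, so
$\eta^\perp/\Z\eta\simeq\langle\theta,\eta\rangle^\perp$ is a Hodge lattice of
signature $(2,20)$. Put $y=\theta+su$ in the second identity, with
$u\in\eta^\perp$. The coefficient of $s^2$ gives
\begin{equation}\label{eq:BBF}
q_M(u)=\frac1{4!}\int_Mu^2\theta^4\eta^4 .
\end{equation}

\emph{The map.} If $Y_b$ is one-nodal, the surface $S$ in the proof of
Lemma~\ref{lem:H4} is a cone over a smooth connected curve. It is thus an
irreducible quadric section, and $\deg$ is injective on $\rH^4(Y_b,\Z)$. So for
$a\in P$ the class $q^*a$ vanishes on all fibers over $U_1$. It defines an
element $\bar a$ of $\rH^1(U_1,\Lambda)$, which is $\rH^1(U_1,\Lambda_M)$ by
\eqref{eq:comparison}.

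The complements of $U_1\subset B$ and $M_{U_1}\subset M$ have codimension at
least two, so removing them does not change $\rH^2(-,\Z)$. As $f$ has a section
over $U_1$, its Leray spectral sequence gives
\[
\rH^1(U_1,\Lambda_M)\simeq
\Ker\bigl(\rH^2(M,\Z)\to\rH^0(U_1,\rR^2f_*\Z)\bigr)/\Z\eta
\subset\eta^\perp/\Z\eta .
\]
We obtain a homomorphism $\psi\colon P\to\eta^\perp/\Z\eta$. Let
$u\in\eta^\perp$ represent $\psi(a)$.

\emph{The pairings.} Let $L\subset U_1$ be a general line. Integration over the
fibers gives two pairings $\Lambda|_L\otimes\Lambda|_L\to\Q_L$, namely
$\int_{Y_b}xy$ and $\int_{M_b}xy\,\theta^4/4!$. A symplectic basis shows that
they agree up to a fixed sign over $L\cap U$. They then agree up to that sign on
$L$, because $\Q_L$ has no sections with finite support. The Leray spectral
sequences of $\cY_L\to L$ and $M_L\to L$ are multiplicative, so by
\eqref{eq:BBF}
\[
\int_Xa^2=\int_{\cY_L}(q^*a)^2=\pm\int_L\bar a\cup\bar a
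=\pm\frac1{4!}\int_{M_L}u^2\theta^4=\pm q_M(u),
\]
with signs independent of $a$. The signatures force $q_M(u)=-\int_Xa^2$. Thus
$\psi$ embeds $P(1)$ isometrically in an integral lattice of the same rank. The
square of the index divides $3$, so $\psi$ is bijective.

\emph{The Hodge structures.} We have $\rH^1(B,\cV)=\rH^{1,3}(X)$. The Leray
spectral sequence for $\cO_M$ embeds $\rH^1(B,\rR^1f_*\cO_M)$ in $\rH^{0,2}(M)$,
and both are one-dimensional. So \eqref{eq:comparison} identifies $\rH^{1,3}(X)$
with $\rH^{0,2}(M)$. By functoriality, $a^{1,3}$ and $u^{0,2}$ both restrict to
$\epsilon(\bar a)\in\rH^1(U_1,\cV)$. Restriction is injective on
$\rH^1(B,\cV)\simeq\rH^1(B,\Omega^1_B)$, since the hyperplane class is nonzero
on $L$. Hence $a^{1,3}=u^{0,2}$. By linearity, $\psi_\CC$ maps $F^2P_\CC$ onto
$F^1(\eta^\perp/\Z\eta)_\CC$. Taking orthogonal complements, it also maps $F^3$
onto $F^2$.

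The last assertion follows from Voisin's Torelli theorem \cite{Voi86}, by which
the Hodge lattice $P$ determines $X$.
\end{proof}

\begin{remark}
By \eqref{eq:Lambda} and \eqref{eq:comparison}, the group $\rH^1(B,\Lambda_M)$
that appears in \cite[Theorem D]{DMS} is $\Sigma^\perp$. It equals $P$ when $X$
is defect general.
\end{remark}

\end{document}
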